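# Almost global existence outside trapping obstacles: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keel, Smith and Sogge proved that small solutions of $\Box u=Q(u')$ outside a nontrapping obstacle in $\mathbb R^3$ exist for time $\exp(c/\varepsilon)$. We extend their theorem, for the same unweighted data, to obstacles whose resolvent has a logarithmic loss. For data with weight $\langle x\rangle^{1/2}$, we prove that almost global existence holds for all quadratic systems if and only if the cutoff resolvent is polynomially bounded. The exponent $1/2$ is optimal. Below it we find the exact order of the lifespan outside two rounded cubes.

## 1. Results

Let $\mathcal K\subset\mathbb R^3$ be a smooth compact obstacle with connected complement $\mathcal O$, and put $\mathcal O_R=\mathcal O\cap\{|x|<R\}$. Consider the real system

$$\Box u=Q(u'),\qquad u|_{\partial\mathcal O}=0,\qquad (u,\partial_tu)|_{t=0}=(f,g).\tag{1.1}$$

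Here $u'=(\partial_tu,\nabla u)$, and $Q(u')=B(u',u')$ for a symmetric bilinear map $B$ with constant coefficients. Data are always smooth and satisfy the compatibility conditions to infinite order. The lifespan $T_*(f,g)$ is the supremum of the $T$ for which a smooth solution exists on $[0,T]\times\overline{\mathcal O}$. Smooth solutions are unique, by finite propagation speed.

Let $\Omega$ denote the rotation fields $x_i\partial_j-x_j\partial_i$. For $a\ge0$, set

$$\|(f,g)\|_{N,a}=\sum_{|\alpha|+|\beta|\le N}\|\langle x\rangle^a\partial_x^\alpha\Omega^\beta f\|_{L^2}+\sum_{|\alpha|+|\beta|\le N-1}\|\langle x\rangle^a\partial_x^\alpha\Omega^\beta g\|_{L^2},$$

$$\mathcal T_{N,a}(\varepsilon)=\inf\{T_*(f,g):\|(f,g)\|_{N,a}\le\varepsilon\}.$$

### Previous results

Keel, Smith and Sogge [KSS] proved that $\mathcal T_{10,0}(\varepsilon)\ge e^{c/\varepsilon}$ if $\mathcal K$ is nontrapping. This order is optimal [ZH]. For nontrapping obstacles, Wang [W] lowered the regularity to the level $H^3\times H^2$, and Katayama and Kubo [KK] estimated $c$ in terms of the radiation field. Quasilinear versions outside star-shaped obstacles are in [KSS2, MS2].

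Trapping forces a loss of derivatives in local energy decay. Metcalfe and Sogge [MS1] proved global existence for quasilinear equations with the null condition, assuming exponential local energy decay with a finite loss. Helms and Metcalfe [HM] treated nonlinearities depending on $u$, and observed that sufficiently fast polynomial decay is enough. Both papers use the scaling field, and their data are strongly weighted or compactly supported. Yu [Y] treated nonlinearities without derivatives. The effect of stable trapping on nonlinear waves is studied numerically in [BCPS].

I know of no earlier result that allows trapping for the data class of [KSS], and of no earlier necessary condition on the obstacle.

### New results

Let $\mathcal R(\lambda)=(-\Delta_D-\lambda^2)^{-1}$ be the Dirichlet resolvent, continued from $\operatorname{Im}\lambda>0$ to the real axis. Put $M_R(\lambda)=\|1_{\mathcal O_R}\mathcal R(\lambda)1_{\mathcal O_R}\|_{L^2\to L^2}$. We use two conditions.

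- **(Log)** For every $R$ there is $C$ such that $M_R(\lambda)\le C\langle\lambda\rangle^{-1}\log(2+|\lambda|)$ for real $\lambda$.
- **(Poly)** For every $R$ there are $C,m$ such that $M_R(\lambda)\le C\langle\lambda\rangle^m$ for real $\lambda$.

Condition (Log) holds for nontrapping obstacles. It also holds for two disjoint convex bodies with positive curvature, and for several such bodies under Ikawa's conditions [I, B2]. Condition (Poly) fails for the obstacles with an elliptic periodic ray considered in [CP].

**Theorem 1.** *Assume (Log). For every $Q$ there is $c>0$ such that $\mathcal T_{5,0}(\varepsilon)\ge e^{c/\varepsilon}$ for all small $\varepsilon$.*

This contains the main theorem of [KSS].

**Theorem 2.** *Fix $a\ge1/2$. The following are equivalent.*

1. *$\mathcal K$ satisfies (Poly).*
2. *For every system (1.1) there are $N$ and $c>0$ such that $\mathcal T_{N,a}(\varepsilon)\ge e^{c/\varepsilon}$ for all small $\varepsilon$.*

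*More precisely, if (Poly) fails, then for every $N$ and $\nu>0$ the system*

$$\Box v=0,\qquad \Box w=2(v_t^2-|\nabla v|^2),\qquad \Box y=v_tw_t,\qquad \Box z=|z'|^2+y_t^2\tag{1.2}$$

*has $\mathcal T_{N,a}(\varepsilon)\le\varepsilon^{-3-\nu}$ along a sequence $\varepsilon\to0$. The data can be taken in $C_c^\infty(\mathcal O)$, with support in a fixed ball.*

We say that $\mathcal K$ has a *flat gap* if, after a rigid motion, $(0,L)\times D\subset\mathcal O$ and $\{0,L\}\times D\subset\partial\mathcal O$ for some $L>0$ and some open disc $D\subset\mathbb R^2$.

**Theorem 3.** *Fix $0\le a<1/2$, and put $\tau_a(\varepsilon)=(\varepsilon^{-1}\log\varepsilon^{-1})^{2/(1-2a)}$.*

1. *If (Poly) holds, then for every $Q$ there are $N$ and $c>0$ such that $\mathcal T_{N,a}(\varepsilon)\ge c\,\tau_a(\varepsilon)$ for all small $\varepsilon$.*
2. *If $\mathcal K$ has a flat gap, there is a system of three equations such that, for every $N$, $\mathcal T_{N,a}(\varepsilon)\le C_N\tau_a(\varepsilon)$ for all small $\varepsilon$.*

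Both parts can apply at once. By [CSGS, Theorem 1.1], (Poly) holds whenever $x_3n_3\ge0$ on $\partial\mathcal K$, where $n$ is the outer normal. So take a cube with smoothly rounded edges, convex and symmetric in $x_3$, together with a disjoint translate along the $x_1$-axis. For the data class of [KSS] with $N$ large, the worst lifespan outside this obstacle has exact order $\varepsilon^{-2}\log^2(1/\varepsilon)$.

Consequently, (Log) cannot be replaced by (Poly) in Theorem 1, and Theorem 2 is false for every $a<1/2$. The negative results use systems; I do not claim them for scalar equations.

## 2. Estimates valid for every obstacle

We write $\|\cdot\|$ for the $L^2(\mathcal O)$ norm. Mixed norms $L^pL^q$ are over $[0,T]\times\mathcal O$ unless another region is shown. Let $Z=\{\partial_t,\nabla,\Omega\}$. A norm of $Z^{\le k}h$ means the sum over all products of at most $k$ fields, and likewise for $\partial^{\le k}h$ with $\partial=(\partial_t,\nabla)$. Put

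$$A=\sqrt{-\Delta_D},\qquad \rho=\langle x\rangle^{-1/2}.$$

The letter $\ell$ denotes any number with $\ell\ge\max(1,\log(2+T))$. Constants do not depend on $T$ or $\ell$.

### 2.1 Quoted results

**(F1)** For $\chi\in C_c^\infty(\mathbb R^3)$, the operator $\chi\mathcal R(\lambda)\chi:L^2\to H^2$ extends holomorphically across the real axis, including $\lambda=0$. For real $\lambda\neq0$, $\mathcal R(\lambda)$ gives the outgoing solution [DZ, Chapter 4].

**(F2)** There is $R_0$, with $\mathcal K\subset\{|x|<R_0\}$, such that $\|1_G\mathcal R(\lambda)1_G\|\le C_G\langle\lambda\rangle^{-1}$ for real $\lambda$ and every bounded $G\subset\{|x|>R_0\}$. No assumption on trapping is needed ([B1, Theorem 4], [CV, Theorem 1.1]).

**(F3)** Suppose $\Box U=F_1+F_2$ on $[0,T]\times\mathbb R^3$, with $F_2$ supported in a fixed ball. Then

$$\|U'\|_{L^\infty L^2}+\ell^{-1/2}\|\rho U'\|_{L^2L^2}\lesssim\|U'(0)\|+\|F_1\|_{L^1L^2}+\|F_2\|_{L^2L^2},$$

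with norms over $\mathbb R^3$ [KSS, Proposition 2.1 and the proof of (4.8)].

**(F4)** For compactly supported data, a smooth local solution exists, and it continues as long as $\|\partial^{\le3}u'(t)\|$ stays bounded. This is the standard local theory; see [KSS1, §9].

In proving lower bounds we may assume that the data have compact support. Indeed, a radial cutoff $\psi(x/r)$ changes $\|(f,g)\|_{N,a}$ by at most a fixed factor. By finite propagation speed, the corresponding solutions stabilize on compact sets as $r\to\infty$. In §§2–4, smooth solutions are therefore compactly supported in $x$ on bounded time intervals.

Fix $R=R_0+2$ and a smooth radial $\beta$ with $\beta=0$ for $|x|\le R-1$ and $\beta=1$ for $|x|\ge R$.

### 2.2 Elliptic and Sobolev estimates

Let $G\Subset G'$ be bounded and relatively open in $\overline{\mathcal O}$. If $u$ vanishes on $\partial\mathcal O$, elliptic regularity for $\Delta u=\partial_t^2u-\Box u$ gives, at each time,

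$$\|\partial^{\le k}u'\|_{L^2(G)}\lesssim\|u\|_{L^2(G')}+\sum_{j\le k}\|\partial_t^ju'\|_{L^2(G')}+\|\partial^{\le k-1}\Box u\|_{L^2(G')}.\tag{2.1}$$

We also use $\|u\|_{L^2(\mathcal O_r)}\lesssim_r\|\nabla u\|_{L^2(\mathcal O_r)}$ for $r\ge R_0$.

On $\mathcal O$, and also on $\{|x|>R\}$, we have for $i+j=2$

$$\|\rho^{-1}h\|_{L^\infty}\lesssim\|\rho Z^{\le2}h\|_{L^2},\qquad\|h_1h_2\|_{L^2}\lesssim\|\rho Z^{\le i}h_1\|_{L^2}\|\rho Z^{\le j}h_2\|_{L^2}.\tag{2.2}$$

Only spatial fields are needed here. To prove (2.2), apply $H^2\subset L^\infty$ and $H^1\subset L^4$ on $\mathcal O_R$ and on each cylinder $[r,r+1]\times S^2$. Then account for the volume factor $r^2$ and sum.

Suppose $u$ solves (1.1), with $\|(f,g)\|_{N,a}\le\varepsilon\le1$ and $N\ge3$. The equation, (2.2) with $i=j=1$, and induction on the number of time derivatives give

$$\|\langle x\rangle^au(0)\|+\|\langle x\rangle^aZ^{\le N-1}u'(0)\|\lesssim\varepsilon.\tag{2.3}$$

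### 2.3 Integrated local energy

For Dirichlet data $(f,g)$, write $e_s=\|\langle A\rangle^sAf\|+\|\langle A\rangle^sg\|$.

**Lemma 4.** *Let $v$ solve the homogeneous Dirichlet wave equation.*

*(a) If $G\subset\{|x|>R_0\}$ is compact, then $\|(v,v')\|_{L^2(\mathbb R\times G)}\lesssim e_0$.*

*(b) Under (Log), $\|(v,v')\|_{L^2(\mathbb R\times\mathcal O_r)}\le C_r\delta^{-1/2}e_\delta$ for all $r$ and all $0<\delta\le1$.*

*Proof.* This is Kato's smoothing argument [Ka]; compare [L]. Stone's formula and Plancherel's theorem give

$$\|1_Ge^{\pm itA}m(A)\psi\|^2_{L^2(\mathbb R\times\mathcal O)}\lesssim\sup_{\lambda>0}\lambda|m(\lambda)|^2\|1_G(\mathcal R(\lambda)-\mathcal R(-\lambda))1_G\|\;\|\psi\|^2.$$

The resolvent difference is $O(\lambda)$ near zero, by (F1). In case (a), take $m=1$ and $m=\lambda^{-1}$ and use (F2). This bounds $v_t$ and $v$. In case (b), insert a further factor $\langle\lambda\rangle^{-\delta}$ and use $\log(2+\lambda)\lesssim\delta^{-1}\langle\lambda\rangle^{2\delta}$.

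To bound $\nabla v$, multiply the equation by $\chi^2v$, with $\chi$ a cutoff to a slightly larger set. This gives

$$\iint\chi^2|\nabla v|^2\lesssim e_0^2+\iint(\chi^2v_t^2+|\nabla\chi|^2v^2).\qquad\square$$

Define

$$E_k(T)=\|Z^{\le k}u'\|_{L^\infty L^2}+\ell^{-1/2}\|\rho Z^{\le k}u'\|_{L^2L^2(|x|>R)}.$$

**Proposition 5.** *For every obstacle, a smooth Dirichlet solution of $\Box u=F$ satisfies*

$$E_k(T)\lesssim\Theta_k:=\|Z^{\le k}u'(0)\|+\|Z^{\le k}F\|_{L^1L^2}.$$

*Proof.* Since $F(0)=\Box u(0)$, integration in time and interpolation give

$$\|\partial^{\le k-1}F\|_{L^\infty L^2}+\|\partial^{\le k-1}F\|_{L^2L^2}\lesssim\Theta_k.\tag{2.4}$$

Apply the energy inequality, Lemma 4(a) and Duhamel's formula to $\partial_t^ju$ for $j\le k$. With (2.1) and (2.4), this yields

$$\|\partial^{\le k+1}u\|_{L^\infty L^2(\mathcal O_R)}+\|\partial^{\le k+1}u\|_{L^2L^2(R-1<|x|<R)}\lesssim\Theta_k.$$

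Now apply (F3) to $\Box Z^\alpha(\beta u)=Z^\alpha(\beta F)-Z^\alpha[\Delta,\beta]u$ for $|\alpha|\le k$. $\square$

## 3. Proof of Theorem 1

Lemma 4(b) loses derivatives, so the iteration of [KSS] does not close. We show that the whole Duhamel series of the linearized equation loses only a fixed amount. In the $n$-th term we give up about $1/n$ of a derivative at each step. This costs a factor $n^{n/2}$, which time ordering compensates. The idea is related to the losing estimates of Bahouri and Chemin [BC] and to Ovsyannikov's iteration in scales of spaces.

Let $\mathcal H^s=D(\langle A\rangle^s)$. These spaces form an exact complex interpolation scale, and $\mathcal H^{1/4}=H^{1/4}(\mathcal O)$ [LM, Chapter 1]. Interpolation between $s=0$ and $s=1/4$ gives

$$\|\gamma h\|_{\mathcal H^s}\le C\|\gamma\|_{W^{1,\infty}}\|h\|_{\mathcal H^s},\qquad0\le s\le1/4.\tag{3.1}$$

**Lemma 6.** *Assume (Log). If $\Box v=G$ with Dirichlet conditions, then*

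$$\|\rho v'\|_{L^2(0,\tau;\mathcal H^s)}\le C(\ell/\delta)^{1/2}\big(e_{s+\delta}+\|G\|_{L^1(0,\tau;\mathcal H^{s+\delta})}\big),$$

*uniformly for $0\le s\le1/4$, $0<\delta\le1$ and $\tau\le T$.*

*Proof.* By Duhamel's formula, we may assume $G=0$. Lemma 4(b) and Proposition 5 with $k=0$ give $\|\rho v'\|_{L^2L^2}\lesssim(\ell/\delta)^{1/2}e_\delta$.

Apply this also to $v_t$, and use the elliptic estimate $\|\rho\nabla^2v\|\lesssim\|\rho\Delta v\|+\|\rho\nabla v\|$. We get $\|\rho v'\|_{L^2H^1}\lesssim(\ell/\delta)^{1/2}e_{1+\delta}$.

Interpolating the linear map $(Af,g)\mapsto\rho v'$ proves the case $s=1/4$. A second interpolation, within the scale $\mathcal H^s$, gives the other cases with a uniform constant. $\square$

**Proposition 7.** *Assume (Log). There is $\eta_0>0$ with the following property. Let $v$ be a smooth Dirichlet solution of $\Box v=\gamma v'+G$, where $\gamma$ is a smooth matrix function with compact support in $x$. Put $b(t)=\|\rho^{-1}\gamma(t)\|_{W^{1,\infty}}$. If $\ell^{1/2}\|b\|_{L^2(0,T)}\le\eta_0$, then*

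$$\|\rho v'\|_{L^2L^2}\lesssim\ell^{1/2}S,\qquad S=\|v'(0)\|_{H^1}+\|G\|_{L^1H^1}.$$

*Proof.* Let $\Box v_0=G$ with the data of $v$, and let $\Box v_{k+1}=\gamma v_k'$ with zero data. All these problems have Dirichlet conditions. Since $\gamma$ is bounded, $\sum v_k$ converges to $v$ in the energy norm on $[0,T]$. The term $v_0$ is bounded by Lemma 6.

Fix $n\ge1$. Put $\delta=1/(4n+4)$ and $s_k=(n-k)\delta$ for $0\le k\le n$. Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_n$ with

$$\|b\|_{L^2(I_j)}=n^{-1/2}\|b\|_{L^2(0,T)}.$$

Set $x_k(j)=\|\rho v_k'\|_{L^2(I_j;\mathcal H^{s_k})}$. Since $s_0+\delta=1/4$, Lemma 6 gives $x_0(j)\lesssim(\ell n)^{1/2}S$.

Next apply Lemma 6 up to the right endpoint of $I_j$. By (3.1) and Cauchy–Schwarz,

$$x_{k+1}(j)\le C_1(\ell n)^{1/2}\sum_{i\le j}\|b\|_{L^2(I_i)}x_k(i)\le C_1\eta_0\sum_{i\le j}x_k(i),$$

with $C_1$ independent of $n$ and $k$. The number of chains $1\le j_0\le\dots\le j_n\le n$ is $\binom{2n}{n+1}\le4^n$. Hence

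$$\|\rho v_n'\|_{L^2L^2}\le\sum_jx_n(j)\lesssim(\ell n)^{1/2}(4C_1\eta_0)^nS.$$

Take $\eta_0=1/(8C_1)$ and sum over $n$. $\square$

*Proof of Theorem 1.* Let $\ell=\log(2+e^{c/\varepsilon})$. For $T<\min(T_*,e^{c/\varepsilon})$, put

$$X(T)=\|Z^{\le3}u'\|_{L^\infty L^2}+\ell^{-1/2}\|\rho Z^{\le3}u'\|_{L^2L^2}.$$

By (2.2), $F=Q(u')$ satisfies $\|Z^{\le3}F\|_{L^1L^2}\lesssim\ell X^2$. Proposition 5 and (2.3) then give $E_3\lesssim\varepsilon+\ell X^2$. It remains to bound the space-time norm over $\mathcal O_R$.

The function $v=\partial_t^3u$ solves

$$\Box v=2B(u',v')+G,\qquad G=6B(\partial_tu',\partial_t^2u').$$

In $G$ and $\nabla G$, the two factors $u'$ carry $(1,2)$, $(2,2)$ or $(1,3)$ derivatives. So (2.2) gives $\|G\|_{L^1H^1}\lesssim\ell X^2$. For $\gamma=2B(u',\cdot)$ it gives $\ell^{1/2}\|b\|_{L^2}\lesssim\ell X$. Also $\|v'(0)\|_{H^1}\lesssim\varepsilon$, by (2.3) with $N=5$.

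Thus, as long as $\ell X$ is below a fixed small constant, Proposition 7 gives

$$\|\rho\,\partial_t^ju'\|_{L^2L^2}\lesssim\ell^{1/2}(\varepsilon+\ell X^2)$$

for $j=3$. The same bound holds for $j\le2$, on taking $\gamma=0$ and $G=\partial_t^jF$. By (2.1) and (2.4), it then holds for $\|\partial^{\le3}u'\|_{L^2L^2(\mathcal O_R)}$. Therefore

$$X\le C(\varepsilon+\ell X^2)$$

while $\ell X$ is small.

The function $X$ is continuous, $X(0)\lesssim\varepsilon$, and $\ell\varepsilon\le2c$ for small $\varepsilon$. If $c$ is small, a continuity argument gives $X\le2C\varepsilon$ throughout. By (F4), $T_*\ge e^{c/\varepsilon}$. $\square$

## 4. Lower bounds under (Poly)

Away from the obstacle, Proposition 5 loses no derivatives. Near the obstacle, we will show that the low derivatives of $u$ are integrable in time.

**Lemma 8.** *Assume (Poly). For each $r$ there is $m$ with the following property. Let $w$ be a smooth Dirichlet solution of $\Box w=G$, with $w=0$ for $t\le0$ and $G$ supported in $|x|\le r$. Then*

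$$\|w\|_{L^1H^1(\mathcal O_r)}\lesssim\sum_{j\le m}\|\partial_t^jG\|_{L^1L^2}.$$

*Proof.* We first bound $\lambda$-derivatives of the resolvent, using a variant of an identity of Vodev [V]. Let $\mathcal R_0$ be the free resolvent, and let a dot denote $\partial_\lambda$.

For $\operatorname{Im}\lambda>0$ and compactly supported $g$, we have $\beta\mathcal Rg=\mathcal R_0h$, where $h=\beta g-[\Delta,\beta]\mathcal Rg$. It follows that

$$\dot{\mathcal R}g=\beta\dot{\mathcal R}_0h+\mathcal R\Big(2\lambda(1-\beta^2)\mathcal Rg+[\Delta,\beta]\dot{\mathcal R}_0h\Big),$$

as one checks by applying $-\Delta-\lambda^2$. After multiplication by a cutoff, every resolvent in this identity stands between compactly supported cutoffs. The identity therefore continues to real $\lambda$.

The $\lambda$-derivatives of the cutoff free resolvent are polynomially bounded from $L^2$ to $H^1$, by its explicit kernel. The same is true of $\chi\mathcal R\chi$, by (Poly) and elliptic regularity. The identity and its derivative now show that $\partial_\lambda^j(\chi\mathcal R\chi):L^2\to H^1$ is polynomially bounded for $j\le2$.

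Take $\chi=1$ on $|x|\le r$. Let $k_m$ be the convolution in time of

$$1_{t>0}\,\chi A^{-1}\sin(tA)\chi\qquad\text{and}\qquad1_{t>0}\frac{t^{m-1}e^{-t}}{(m-1)!}.$$

By (F1), its Fourier transform is $(1-i\lambda)^{-m}\chi\mathcal R(\lambda)\chi$. For large $m$, this function and its first two derivatives are integrable. Hence $\|k_m(t)\|_{L^2\to H^1}\lesssim\langle t\rangle^{-2}$. Since $\chi w=k_m*(1+\partial_t)^mG$, the lemma follows. $\square$

The next step follows the treatment of boundary terms in [MS1].

**Lemma 9.** *Assume (Poly). There is $m\ge2$ such that, for each $n$, smooth Dirichlet solutions of $\Box u=F$ satisfy*

$$\begin{aligned}\|\partial^{\le n}u'\|_{L^1L^\infty(\mathcal O_R)}\lesssim{}&\|\langle x\rangle^{-1}\partial^{\le n+m}u(0)\|_{L^1(\mathcal O_{T+R+2})}\\&+\|\langle x\rangle^{-1}\partial^{\le n+m}F\|_{L^1L^1}+\|\partial^{\le n+m}u'\|_{L^\infty L^2}.\end{aligned}$$

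*Proof.* Integrate Kirchhoff's formula first in $t$ and then over $|x|\le R+2$. For smooth $U$ on $[0,T]\times\mathbb R^3$, this gives

$$\|U\|_{L^1L^1(|x|\le R+2)}\lesssim\int_{|y|\le T+R+2}\frac{|U(0,y)|+|U'(0,y)|}{\langle y\rangle}\,dy+\int_0^T\!\!\int\frac{|\Box U|}{\langle y\rangle}\,dy\,dt.\tag{4.1}$$

Let $U$ be the free solution with source $\beta F$ and data $\beta(u,u_t)(0)$. Apply (4.1) to derivatives of $U$, and use the local embedding $W^{2,1}\subset L^2$. This bounds $\|\partial^{\le j}U\|_{L^1L^2(|x|\le R+2)}$ by the first two terms in the lemma, taken with $j+3$ derivatives. The same embedding bounds the local $L^1L^2$ norms of derivatives of $F$.

Let $\eta(t)$ be smooth, with $\eta=0$ for $t\le1/2$ and $\eta=1$ for $t\ge1$. Then $w=\eta(u-\beta U)$ satisfies the Dirichlet condition and

$$\Box w=\eta\big((1-\beta^2)F+[\Delta,\beta]U\big)+[\partial_t^2,\eta](u-\beta U).$$

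The data and source of $u-\beta U$ are supported in $|x|\le R$. So the right side is supported in $|x|\le R+1$.

Apply Lemma 8, with $r=R+2$, to the time derivatives of $w$. Terms containing $u$ on $0\le t\le1$ are bounded by the last term in the lemma. We obtain bounds for $\|\partial_t^ju\|_{L^1H^1(\mathcal O_{R+2})}$. Now use (2.1) and Sobolev embedding. The number of derivatives lost is independent of $n$. $\square$

*Proof of Theorem 2, 1 ⇒ 2, and of Theorem 3(1).* Take $m$ from Lemma 9 and $N=2m+1$. Fix a target time $T_1\ge1$ and put

$$\ell=\log(2+T_1),\qquad\omega=\|\langle x\rangle^{-1-a}\|_{L^2(|x|\le T_1+R+2)}.$$

Then $\omega\lesssim\ell^{1/2}$ if $a\ge1/2$, and $\omega\lesssim T_1^{1/2-a}$ if $a<1/2$. For $T<\min(T_*,T_1)$, set

$$E=E_{2m},\qquad b(t)=\|\partial^{\le m}u'(t)\|_{L^\infty(\mathcal O_R)},\qquad I(T)=\int_0^Tb\,dt.$$

In each term of $Z^{\le2m}F$, where $F=Q(u')$, one factor carries at most $m$ fields. Hence

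$$\|Z^{\le2m}F(t)\|_{L^2(\mathcal O_R)}\lesssim b(t)E(t).$$

In the region $|x|>R$, (2.2) and Cauchy–Schwarz give

$$\|Z^{\le2m}F\|_{L^1L^2(|x|>R)}+\|\langle x\rangle^{-1}\partial^{\le2m}F\|_{L^1L^1(|x|>R)}\lesssim\ell E^2.$$

Proposition 5, Lemma 9 with $n=m$, and (2.3) now yield, for some $C\ge1$,

$$E(T)\le C\varepsilon+C\ell E(T)^2+C\int_0^TbE\,dt,\qquad I\le C(\varepsilon\omega+E+\ell E^2+EI).$$

Suppose $C\ell E\le1/2$. The second inequality gives $I\le2C\varepsilon\omega+2$. Gronwall's inequality applied to the first then gives

$$E\le C'\varepsilon\exp(C'\varepsilon\omega).\tag{4.2}$$

If $a\ge1/2$, take $T_1=e^{c/\varepsilon}$. Then $\varepsilon\omega\lesssim\varepsilon^{1/2}$, so (4.2) gives $\ell E\lesssim c$.

If $a<1/2$, take $T_1=c\,\tau_a(\varepsilon)$. For small $c$ we have $C'\varepsilon\omega\le\frac12\log(1/\varepsilon)$, so (4.2) gives $\ell E\lesssim\varepsilon^{1/2}\log(1/\varepsilon)$.

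In both cases $C\ell E\le1/4$ when $c$ and $\varepsilon$ are small. Continuity and (F4) give $T_*\ge T_1$. $\square$

## 5. Necessity of (Poly)

Both blow-up constructions end with the following test.

**Lemma 10.** *Let $z$ be a smooth solution of $\Box z=|z'|^2+S$ on $[0,T]\times\overline{\mathcal O}$. Let $\zeta\in C_c^\infty((0,T)\times\overline{\mathcal O})$ be real and vanish on $\partial\mathcal O$. Then $\iint\zeta^2S\le\iint|\zeta'|^2$.*

*Proof.* Integration by parts gives

$$\iint\zeta^2\Box z\le2\iint|\zeta||\zeta'||z'|\le\iint\zeta^2|z'|^2+\iint|\zeta'|^2.\qquad\square$$

Assume that (Poly) fails. Space-time dilations preserve (1.1), and they change norms and lifespans by bounded factors. So we may assume that $\mathcal K\subset\{|x|<1/2\}$ and that $M_{1/2}(\lambda)$ is not polynomially bounded as $\lambda\to+\infty$.

We first extract compactly supported quasimodes. Compare Stefanov [S], who obtains quasimodes from resonances.

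**Lemma 11.** *For every $k\ge1$ there are arbitrarily large $\lambda$ and real $\phi\in\bigcap_jD(A^j)$, supported in $|x|\le6$, such that*

$$\|\phi\|=1,\qquad\|\phi\|_{H^j}\le C_j\lambda^j,\qquad\|(A^2-\lambda^2)\phi\|_{H^j}\le C_j\lambda^{j-k}\quad(j\ge0).$$

*Proof.* Choose $\lambda$ large and $g$ supported in $|x|\le1/2$ such that $u=\mathcal R(\lambda)g$ satisfies

$$\|u\|_{L^2(\mathcal O_1)}=1,\qquad\|g\|\le\lambda^{-2k-2}.$$

For $r>1/2$, expand $ru=\sum U_{lm}(r)Y_{lm}$ in spherical harmonics. Each $U=U_{lm}$ is a multiple of $rh_l^{(1)}(\lambda r)$, where $h_l^{(1)}$ is the spherical Hankel function. It solves

$$U''=(\Lambda r^{-2}-\lambda^2)U,\qquad\Lambda=l(l+1),$$

and $U\sim a_{lm}e^{i\lambda r}$ at infinity. Green's formula gives $\lambda\sum|a_{lm}|^2=|\operatorname{Im}\langle g,u\rangle|\le\|g\|$.

Suppose $\Lambda\le4\lambda^2$. The quantity $|U'|^2+(\lambda^2-\Lambda r^{-2})|U|^2$ has derivative $2\Lambda r^{-3}|U|^2\ge0$ and limit $2\lambda^2|a_{lm}|^2$. Hence $|U(r)|^2\le4|a_{lm}|^2$ for $r\ge3$.

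Suppose $\Lambda>4\lambda^2$. The function $|U|^2$ is nonincreasing, since it is a polynomial in $r^{-2}$ with nonnegative coefficients [DLMF, §10.49(iv)]. On $[1,3/2]$ the equation gives $(|U|^2)''\ge\lambda^2|U|^2$. Therefore $|U(1)|^2\ge\cosh(\lambda/2)|U(3/2)|^2$, and for $r\ge3$,

$$|U(r)|^2\le4e^{-\lambda/2}\int_{1/2}^1|U(s)|^2\,ds.$$

Summing, we get $\|u\|_{L^2(3<|x|<6)}\lesssim\lambda^{-k-1}$. Interior regularity gives $\|u\|_{H^1(4<|x|<5)}\lesssim\lambda^{-k}$. Cut $u$ off in the latter annulus, take the larger of its real and imaginary parts, and normalize. This produces $\phi_0\in D(A^2)$, supported in $|x|\le5$, with

$$\|\phi_0\|=1,\qquad\|(A^2-\lambda^2)\phi_0\|\lesssim\lambda^{-k}.$$

Let $\Phi$ be a real even Schwartz function with $\Phi(1)=1$ and $\operatorname{supp}\widehat\Phi\subset[-1,1]$. By finite propagation speed, $\Phi(A/\lambda)\phi_0$ is supported in $|x|\le6$. By the spectral theorem, it differs from $\phi_0$ by $O(\lambda^{-k})$ in $L^2$. Let $\phi$ be its normalization. The stated bounds follow from the spectral theorem and elliptic regularity. $\square$

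*End of the proof of Theorem 2.* Fix a large integer $p$. Take $\lambda,\phi$ from Lemma 11 with $k=3p+40$, and set

$$\alpha=\lambda^{-p},\qquad T=\lambda^{3p},\qquad\delta=\lambda^{-22}.$$

**The data.** Let $\theta$ vanish within distance $\delta$ of $\partial\mathcal O$, equal $1$ beyond distance $2\delta$, and satisfy $|\nabla^j\theta|\lesssim\delta^{-j}$. For (1.2), take

$$f=(\alpha\theta\phi,\ \alpha^2\theta^2\phi^2,\ 0,\ 0),\qquad g=0.$$

These data lie in $C_c^\infty(\mathcal O)$, so they are compatible. They satisfy

$$\|(f,g)\|_{N,a}\le\varepsilon:=\lambda^{C_N-p}\tag{5.1}$$

for large $p$ and $\lambda$, with $C_N$ independent of $p$.

Suppose a smooth solution exists on $[0,T]$. Then $v=\alpha V$, where $V$ is the linear Dirichlet wave with data $(\theta\phi,0)$. By uniqueness, $w=v^2$ and $y=\alpha^3Y$, where

$$\Box Y=2VV_t^2$$

with zero data.

**Comparison with the quasimode.** Put $V_0=\phi\cos\lambda t$ and $e=V-V_0$. We have $\|\phi\|_{C^2}\lesssim\lambda^4$, and $\phi$ vanishes on the boundary. Hence $e(0)=(\theta-1)\phi$ has $H^1$ norm $O(\lambda^4\delta^{1/2})$ and $H^2$ norm $O(\lambda^4\delta^{-1/2})$.

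Moreover, $\Box e=-\cos(\lambda t)(A^2-\lambda^2)\phi$ and $T\lambda^{-k}=\lambda^{-40}$. The energy estimates at these two levels give, on $[0,T]$,

$$\|e'\|\lesssim\lambda^{-7},\qquad\|e'\|_{H^1}\lesssim\lambda^{15}.$$

Agmon's inequality $\|e\|_{L^\infty}^2\lesssim\|\nabla e\|\,\|\nabla e\|_{H^1}$ gives $\|V\|_{L^\infty}\lesssim\lambda^4$. Now write

$$VV_t^2-V_0V_{0,t}^2=eV_{0,t}^2+Ve_t(e_t+2V_{0,t}).$$

Using $\|\phi\|_{L^\infty}\lesssim\lambda^2$ and $\|\phi\|_{L^4}\lesssim\lambda$, we find

$$\Big|\int(VV_t^2-V_0V_{0,t}^2)\phi\,dx\Big|\lesssim\lambda^2\big(\lambda^{-7}\lambda^4+\lambda^4\lambda^{-7}\lambda\big)\lesssim1.$$

Also $\|VV_t^2\|\lesssim\lambda^{34}$, so $\|Y\|_{L^2(\mathcal O_6)}\lesssim T\lambda^{34}$. It follows that $\langle Y,(A^2-\lambda^2)\phi\rangle=O(1)$.

**Resonant growth.** Put $q(t)=\int Y\phi\,dx$ and $\kappa=\int\phi^4\,dx$. Since $\phi$ is normalized and supported in $|x|\le6$, we have $\kappa\gtrsim1$. The estimates above give

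$$q''+\lambda^2q=2\kappa\lambda^2\cos\lambda t\,\sin^2\lambda t+O(1)=\tfrac12\kappa\lambda^2(\cos\lambda t-\cos3\lambda t)+O(1).$$

Since $q(0)=q'(0)=0$,

$$q'(t)=\tfrac14\kappa\lambda^2t\cos\lambda t+O(\kappa\lambda+t).$$

Let $\eta$ be a translate of a fixed nonzero bump function, supported in $(T-1,T)$, and put $\zeta=\eta(t)\phi(x)$. Since $|q'|\lesssim\|\phi Y_t\|$, we obtain for large $\lambda$

$$\|\zeta y_t\|_{L^2L^2}\gtrsim\alpha^3\|\eta q'\|_{L^2}\gtrsim\alpha^3\lambda^2T=\lambda^2.$$

But Lemma 10 gives $\|\zeta y_t\|_{L^2L^2}\le\|\zeta'\|_{L^2L^2}\lesssim\lambda$, a contradiction.

Hence $T_*\le T=\varepsilon^{-3p/(p-C_N)}$, by (5.1). The exponent tends to $-3$ as $p\to\infty$. This proves the assertion about (1.2), and with it 2 ⇒ 1. $\square$

## 6. Proof of Theorem 3(2)

We send in a long wave that amplifies a high-frequency pulse bouncing in the gap. Rigid motions and dilations change the data norms by bounded factors, so we may assume that the gap is $(0,\pi)\times D$. Write $x=(x_1,x')$.

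Let $h$ be harmonic in $\mathcal O$, with $h=0$ on $\partial\mathcal O$ and $h\to1$ at infinity. Then $h>0$ in $\mathcal O$, and $|\partial^\alpha(h-1)|\lesssim\langle x\rangle^{-1-|\alpha|}$. Put $H(x')=\int_0^\pi h\,dx_1$. By Hopf's lemma,

$$\Delta_{x'}H=\partial_1h(0,x')-\partial_1h(\pi,x')>0.$$

So $H$ is not constant. After rotating about the $x_1$-axis and shrinking $D$, we have $\partial_2H\ge h_0>0$ on $D$. We use the system

$$\Box w=0,\qquad\Box v=(\partial_2w)\,v_t,\qquad\Box z=|z'|^2+v_t^2.\tag{6.1}$$

Fix $N$. We will choose a large constant $K$, and then a large integer $J$. For large $T$, put

$$\lambda=\lceil T^2\rceil,\qquad\mu=KT^{-1}\log\lambda.$$

All estimates below are on $0\le t\le3T$.

**Step 1: the long wave.** Choose $G\in C_c^\infty((1,2))$ such that $\sigma(s)=sG(s)$ has integral $1$. Let $\mathcal W$ be the free wave on $\mathbb R^3$ with data $(0,G(|x|))$. It is smooth and radial, and $\mathcal W(s,0)=\sigma(s)$. Put $W=\mu\mathcal W(t/T,x/T)$.

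Let $w$ be the Dirichlet wave with the same data as $hW$, namely $(0,\mu T^{-1}hG(|x|/T))$. These data lie in $C_c^\infty(\mathcal O)$, and their norm $\|\cdot\|_{N,a}$ is $O(\mu T^{1/2+a})$.

Since $\mathcal W$ is smooth and radial, $\nabla\mathcal W=x\Psi$ for a smooth radial function $\Psi$. Therefore

$$\Box(w-hW)=2\nabla h\cdot\nabla W=2\mu T^{-2}(x\cdot\nabla h)\,\Psi(t/T,x/T).$$

Every $Z$-derivative of the right side is $O(\mu T^{-2}\langle x\rangle^{-1})$ and is supported in $|x|\le5T$. So its $L^2$ norm is $O(\mu T^{-3/2})$. Proposition 5 and Sobolev embedding give $|\partial^\alpha(w-hW)'|\lesssim\mu T^{-1/2}$ for every $\alpha$.

Thus $\gamma=\partial_2w$ satisfies

$$|\partial^\alpha\gamma|\le C_\alpha\mu\ \text{ on }\mathcal O,\qquad\gamma=\mu\sigma(t/T)\partial_2h+O(\mu T^{-1/2})\ \text{ in the gap}.\tag{6.2}$$

By linearity, these constants do not depend on $K$.

**Step 2: the pulse.** Let $\mathcal L=\Box-\gamma\partial_t$, and fix a nonzero $\psi\in C_c^\infty((0,\pi)\times D)$ with $\psi\ge0$. Define

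$$V=e^{i\lambda(t-x_1)}b^+-e^{i\lambda(t+x_1)}b^-,\qquad b^\pm=\sum_{j=0}^J\lambda^{-j}b_j^\pm.$$

With $b_{-1}^\pm=0$, the amplitudes solve

$$\big(2(\partial_t\pm\partial_1)-\gamma\big)b_j^\pm=i\mathcal Lb_{j-1}^\pm,\qquad b_j^+=b_j^-\ \text{ at }x_1=0,\pi.\tag{6.3}$$

We take $b_0^+(0)=\psi$, and all other initial values zero.

These equations are solved along rays that move at unit speed parallel to the $x_1$-axis and reflect at the walls. The solutions are smooth up to the walls, because the data and sources vanish near the corners $t=0$, $x_1\in\{0,\pi\}$. They are supported on the rays that start from $\operatorname{supp}\psi$ in the $+$ direction.

So $V$ extends by zero to a smooth function on $\overline{\mathcal O}$. It satisfies the Dirichlet condition because $\lambda$ is an integer. By (6.3),

$$\mathcal LV=\lambda^{-J}\big(e^{i\lambda(t-x_1)}\mathcal Lb_J^+-e^{i\lambda(t+x_1)}\mathcal Lb_J^-\big).\tag{6.4}$$

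Let $\Gamma^\pm(t,x)=\exp\big(\frac12\int_0^t\gamma\big)$, where the integral is along the reflected ray that arrives at $(t,x)$ with direction $\pm$. We claim that

$$|\partial^\alpha b_j^\pm|\lesssim T^j(\log\lambda)^{C_{j,\alpha}}\,\Gamma^\pm.\tag{6.5}$$

We use induction on $j$. Derivatives in $t$ and $x'$ preserve the boundary condition in (6.3), and their initial values are $O(1)$. Differentiate (6.3) in these variables, divide by $\Gamma^\pm$, and integrate along the ray. The source involving $b_{j-1}^\pm$ costs a factor $O(T)$. The commutator with $\gamma$ involves fewer derivatives of $b_j^\pm$, and it costs a factor $O(\mu T)=O(\log\lambda)$. Induction on the order proves (6.5) for these derivatives. Derivatives in $x_1$ are then recovered from (6.3) itself. This proves the claim.

**Step 3: amplification.** Each ray has period $2\pi$, and the mean of $\partial_2h$ along it is $\partial_2H(x')/\pi$. Over one period, $\sigma(t/T)$ varies by $O(1/T)$. So (6.2) gives, for $2T\le t\le3T$,

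$$\log\Gamma^\pm=\frac{\mu T}{2\pi}\partial_2H(x')+O(\mu T^{1/2})\ge\frac{Kh_0}{2\pi}\log\lambda-1.$$

Choose $t_0\in2\pi\mathbb Z\cap[2T+1,3T-1]$ and a point $x_0$ with $\psi(x_0)>0$. Let $\mathcal B$ be a space-time ball about $(t_0,x_0)$, of small radius independent of $T$. On $\mathcal B$ we have $b^-=0$ and $b_0^+=\Gamma^+\psi(x_1-t+t_0,x')$. Since $T/\lambda\le\lambda^{-1/2}$, (6.5) shows that $b_0^+$ dominates the other terms. Hence

$$|V_t|\gtrsim\lambda\Gamma^+\gtrsim\lambda^{1+Kh_0/(2\pi)}\quad\text{on }\mathcal B.$$

Fix $K$ so that $Kh_0/(2\pi)\ge N+1$.

Let $v$ solve $\mathcal Lv=0$, with Dirichlet conditions and the data of $\lambda^{-N-1}V$. These data lie in $C_c^\infty(\mathcal O)$ and have norm $O(\lambda^{-1})$.

By (6.2), both $\Gamma^\pm$ and the Gronwall factor in the energy inequality for $\mathcal L$ are at most $\lambda^{CK}$, with $C$ independent of $J$. So (6.4) and (6.5) give

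$$\|(v-\lambda^{-N-1}V)'(t)\|\lesssim\lambda^{2CK+1-J/2}.$$

Fix $J$ so that this exponent is negative. Then $\|\zeta v_t\|_{L^2L^2}\gtrsim\lambda$, where $\zeta$ is a translate of a fixed nonzero bump function, supported in $\mathcal B$. Since $\mathcal L$ is real, we may replace $v$ by its real or imaginary part and keep this bound.

**Step 4: conclusion.** Give $z$ zero data. If (6.1) had a smooth solution on $[0,3T]$, Lemma 10 would give $\|\zeta v_t\|_{L^2L^2}\lesssim1$. This is false for large $T$, so $T_*\le3T$.

The norm of the full data is at most

$$C(\mu T^{1/2+a}+\lambda^{-1})\le C'T^{a-1/2}\log T.$$

Take $T=C''\tau_a(\varepsilon)$ with $C''$ large. This norm is then at most $\varepsilon$ for all small $\varepsilon$. $\square$
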